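# A short existence proof for Einstein-Yang-Mills wormholes with a phantom field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the static spherically symmetric $\mathrm{SU}(2)$ Einstein-Yang-Mills equations with a phantom scalar field. Sobak proved that they admit symmetric wormholes with any central radius and any number of zeros of the Yang-Mills potential. We give a short, self-contained proof of this theorem, including its assertions about throats. The wormholes are found at the jumps of a single lower semicontinuous zero count. The singular and the infinitely oscillating solutions never have to be analysed, and the estimates for large initial data are replaced by an explicit scaling limit.

*Keywords:* wormholes, Einstein-Yang-Mills equations, phantom field, shooting method.

## 1. Introduction

### 1.1. Wormholes

A wormhole is a spacetime in which two asymptotically flat regions are joined by a traversable neck [8]. We use the static spherically symmetric version of this notion given in [12].

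**Definition 1.1.** Let $\tau$ and $r>0$ be smooth functions of $\rho\in\mathbb R$. The metric
$$g=-e^{2\tau}\,\mathrm dt^2+r^2\,(\mathrm d\rho^2+g_{\mathbb S^2})$$
on $\mathbb R^2\times\mathbb S^2$ is a *wormhole* if, as $\rho\to\pm\infty$, the radius $r$ tends to infinity while $\tau$ and the Misner-Sharp mass
$$m=\frac r2\Big(1-\frac{\dot r^2}{r^2}\Big)$$
have finite limits. It is *symmetric* if $\tau$ and $r$ are even. A local minimum of $r$ is a *throat* and a local maximum is a *belly*. Either is *non-degenerate* if $\ddot r\neq0$ there.

The basic example is the Ellis-Bronnikov wormhole $\tau=0$, $r=r_0\cosh\rho$.

### 1.2. Haunted Einstein-Yang-Mills equations

A *phantom field* is a scalar field whose kinetic term has the reversed sign. In [12], Einstein-Yang-Mills (EYM) theory coupled to such a field is called *haunted*. A static, spherically symmetric, purely magnetic $\mathrm{SU}(2)$ connection is described by one potential $w(\rho)$, and the phantom field satisfies $\dot\phi=\pi_0/(re^\tau)$ for a real constant $\pi_0$. The remaining field equations are

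$$\ddot w+\Big(\dot\tau-\frac{\dot r}{r}\Big)\dot w+w(1-w^2)=0,\tag{1a}$$

$$\ddot\tau+\dot\tau^2+\frac{\dot r\dot\tau}{r}=\frac{2\dot w^2}{r^2}+\frac{(1-w^2)^2}{r^2},\tag{1b}$$

$$\frac{\ddot r}{r}+\frac{\dot r\dot\tau}{r}=1-\frac{(1-w^2)^2}{r^2},\tag{1c}$$

$$1+\frac{2\dot w^2}{r^2}-\frac{(1-w^2)^2}{r^2}-\frac{\dot r}{r}\Big(\frac{\dot r}{r}+2\dot\tau\Big)=\frac{\pi_0^2}{(re^\tau)^2}.\tag{1d}$$

### 1.3. Past and present

For $\pi_0=0$ these are the classical EYM equations. Their particle-like and black hole solutions were found numerically by Bartnik and McKinnon [1] and by Bizoń [2]. Existence was proved by Smoller, Wasserman, Yau and McLeod [9, 10, 11], and again by Breitenlohner, Forgács and Maison [4] through a classification of all orbits.

For $\pi_0\ne0$, Hauser, Ibadov, Kleihaus and Kunz [6] found sequences of wormholes numerically. Sobak [12] then extended the method of [4] to the haunted system and obtained the following result.

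**Theorem A** (Sobak). *For every $r_0>0$ and every integer $n\ge0$, the system (1a–1d) has a symmetric wormhole solution $(\tau,r,w)$ with $r(0)=r_0$ such that $w$ has exactly $n$ zeros, $w(-\rho)=(-1)^nw(\rho)$, and $|w|\to1$ as $\rho\to\pm\infty$. Moreover:*

- *If $r_0\ge1$, then $\rho=0$ is a throat, and it is the only one.*
- *If $r_0<1$, then $\rho=0$ is a non-degenerate throat for even $n$ and a non-degenerate belly for odd $n$. In the latter case there are at least two throats.*

The proof in [12] is the only earlier one known to us. The purpose of this article is to give a much shorter one. The only outside results it uses are the standard theorems on existence, uniqueness, continuation and continuous dependence for ordinary differential equations [5, Chapters II and V].

### 1.4. Initial value problem

Fix $r_0>0$. We solve (1a–1c) with $r(0)=r_0$, $\dot r(0)=\tau(0)=\dot\tau(0)=0$ and
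$$(w,\dot w)(0)=\begin{cases}(p,0),\quad p\in\mathscr P=[0,1] &\text{(even family)},\\ (0,p),\quad p\in\mathscr P=[0,\infty) &\text{(odd family)}.\end{cases}\tag{2}$$
The *$p$-orbit* is the maximal solution for $\rho\geq0$ with $r>0$. Unless stated otherwise, every argument applies to either family.

Following [4, 12], we use the variables
$$N=\frac{\dot r}{r},\qquad U=\frac{\dot w}{r},\qquad T=\frac{1-w^2}{r},\qquad \kappa=\dot\tau+N.$$
We also put $S=re^\tau/r_0$, so that $S(0)=1$ and $\dot S=\kappa S$, and we write
$$b=\dot\tau-N=\kappa-2N$$
for the friction coefficient in (1a). Equations (1a–1c) become
$$\frac{\mathrm d}{\mathrm d\rho}(e^\tau U)=-e^\tau wT,\tag{3a}$$
$$\frac{\mathrm d}{\mathrm d\rho}(S\dot\tau)=S(2U^2+T^2),\tag{3b}$$
$$\frac{\mathrm d}{\mathrm d\rho}(SN)=S(1-T^2).\tag{3c}$$
The sum and the difference of the last two equations give
$$\dot\kappa=1+2U^2-\kappa^2,\qquad \dot b=2U^2+2T^2-1-\kappa b.\tag{4}$$

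We need the two energies
$$E=1+2U^2-T^2,\qquad F=2\dot w^2-(1-w^2)^2=r^2(E-1).$$
From (1a), (3a) and $\dot T=-2wU-NT$ we get
$$\dot E=2NT^2-4\dot\tau U^2,\qquad \dot F=-4b\dot w^2.\tag{5}$$

The left-hand side of (1d) is $C=E-\kappa^2+\dot\tau^2$, and (3b), (4), (5) give $\dot C=-2\kappa C$. Hence $S^2C$ is constant. With $E_0=E(0)$, this says that
$$E-\frac{E_0}{S^2}=\kappa^2-\dot\tau^2=2\kappa N-N^2.\tag{6}$$
Thus (1d) holds with $\pi_0=r_0\sqrt{E_0}$ whenever $E_0\ge0$. We impose no sign condition on $E_0$ for now. It will be positive for the orbits that we select.

**Remark 1.2.** The $0$-orbit has $w\equiv0$. For $p>0$ all zeros of $w$ are simple, by uniqueness for (1a). If the $p$-orbit exists on $[0,\rho_1]$, then so do the $q$-orbits for $q\in\mathscr P$ near $p$, and they converge to it in $C^1[0,\rho_1]$ as $q\to p$. Consequently, if $p>0$ and $w(\rho_1)\ne0$, nearby orbits have the same number of zeros of $w$ in $(0,\rho_1]$. The zero at $\rho=0$ in the odd family causes no trouble, since it is simple and does not move.

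### 1.5. Proof summary and organization

We let $Z(p)$ be the number of positive zeros of $w$, but set $Z(p)=\infty$ if the orbit enters a certain invariant region of negative energy. The proof has three ingredients.

- *Classification theorem* (§2). If $Z(p)$ is finite, then either $w$ leaves the strip $|w|\le1$ or the orbit is asymptotically flat.
- *Neighbourhood theorem* (§3). The function $Z$ is lower semicontinuous. It is locally constant at orbits of the first kind and jumps by at most one at orbits of the second kind.
- *Scaling theorem* (§4). The function $Z$ takes the value $0$.

Since $Z(0)=\infty$, the least $p$ with $Z(p)\le k$ then gives an asymptotically flat orbit with exactly $k$ zeros. We carry this out in §5.

This outline is inherited from [4, 12]. Shooting with a zero count that jumps by at most one, and rescaling to handle large data, are familiar from the work of McLeod, Troy and Weissler [7] on semilinear elliptic equations. See also [3] for Yang-Mills fields on a fixed wormhole background. Individual estimates borrowed from [12] are credited where they occur, and all of them are proved here.

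The savings over [12] come from three places.

1. We find the asymptotics only of orbits with $Z<\infty$. For these, $w$ is eventually monotone, and all the limits follow from the integrability of $\dot w$. This removes the blow-up analysis, the study of asymptotically cylindrical orbits, and the case distinction over the zeros of $N$.
2. Orbits near an asymptotically flat one are controlled by two inequalities that propagate each other. The bound on $\kappa+N$ used in [4, 12] is not needed.
3. The chain of estimates for large initial energy in [12, §4] is replaced by one explicit solution.

We do not recover the description of singular and oscillatory orbits in [12], which is not part of Theorem A.

## 2. Classification of orbits with a finite zero count

In this section we define the zero count and identify the orbits on which it is finite.

**Definition 2.1.** An orbit is

- *escaping* if $|w|>1$ at some point;
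- *collapsing* if it enters the open region $\mathscr C=\{|w|<1,\ N<0,\ E<0\}$;
- *regular* if it exists and satisfies $|w|\le1$ for all $\rho\ge0$, the functions $\tau$ and $m$ have finite limits, and
$$|w|\to1,\quad \dot w\to0,\quad \kappa\to1,\quad N\to1,\quad r\to\infty\qquad\text{as }\rho\to\infty.$$

We set $Z(p)=\infty$ if the $p$-orbit is collapsing. Otherwise $Z(p)\in\{0,1,\dots,\infty\}$ is the number of zeros of $w$ with $\rho>0$. In particular $Z(0)=\infty$.

**Theorem 2.2** (Classification theorem). *If $Z(p)<\infty$, then the $p$-orbit is escaping or regular.*

We begin with some facts that hold for all orbits.

**Lemma 2.3.** *Every orbit satisfies*
$$\dot\tau\ge0,\qquad \kappa\ge0,\qquad S\ge1+\tfrac12\rho^2,\qquad N\le1.$$
*An orbit that enters $\{|w|>1\}$ or $\mathscr C$ stays in that region for as long as it exists. In particular, an escaping orbit is not collapsing.*

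*Proof.* Equation (3b) gives $\dot\tau\ge0$. By (4) we have $\ddot S=(1+2U^2)S\geq S>0$, with $S(0)=1$ and $\dot S(0)=0$. This gives the bounds on $\kappa$ and $S$. Since $\kappa\ge N$, equation (3c) gives $\dot N\le1-N^2<0$ wherever $N>1$, so $N\le1$.

At a critical point of $w$ with $|w|>1$, equation (1a) gives $w\ddot w>0$. So $|w|$ has no local maximum above $1$, and it cannot return to the strip after leaving it.

In $\mathscr C$ we have $T^2>1$, so $SN$ and $E$ are non-increasing by (3c) and (5). They therefore stay negative, and $E<0$ prevents $|w|$ from reaching $1$. ∎

The remaining orbits exist globally. The idea of bounding $r$ from below through the integrable phantom term is taken from [12, §2].

**Lemma 2.4.** *An orbit that is neither escaping nor collapsing exists for all $\rho\ge0$. If in addition $\dot w\in L^1(0,\infty)$, then*
$$U\to0,\qquad \kappa\to1,\qquad \limsup_{\rho\to\infty}|b|\le1.$$

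*Proof.* At a point where $N<0$ we have $E\ge0$. For $|w|<1$ this holds because the orbit avoids $\mathscr C$, and for $|w|=1$ it is clear. At such a point, (6) gives $N^2\le N^2-2\kappa N\le E_0/S^2$. Hence
$$-\frac{\sqrt{|E_0|}}{1+\rho^2/2}\le N\le1\tag{7}$$
along the whole orbit. The left-hand side is integrable over $(0,\infty)$, so $\inf r>0$. With $c=2/\inf r$, equation (3a) gives
$$\frac{\mathrm d}{\mathrm d\rho}U^2=-2\dot\tau U^2-2wTU\le c\,|U|.\tag{8}$$
On bounded intervals, (7) bounds $N$ and $r$, (8) bounds $U$, and then (4) bounds $\kappa\geq0$. It follows that $\dot\tau$ and $\tau$ are bounded there too, so the orbit is global.

Now suppose that $\dot w\in L^1$. Then $U\in L^1$, and by (8) the function $U^2-c\int_0^\rho|U|$ is non-increasing and bounded below. Thus $U^2$ has a limit, which must be $0$.

Let $0<\delta<1$. Once $2U^2\le\delta$, equation (4) gives $\dot\kappa\ge\delta$ where $0\le\kappa\le1-\delta$, and $\dot\kappa\le-\delta$ where $\kappa\ge1+\delta$. Hence $\kappa\to1$. The bound on $b=\kappa-2N$ now follows from (7). ∎

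Friction of this size is too weak to stop a small $w$ from oscillating. This is the polar angle estimate of [12, §§2–3].

**Lemma 2.5.** *Let $p>0$ and $k\in\mathbb N$. If $|b|<\frac32$ and $|w|<\frac13$ on an interval of length $8\pi k$, then $w$ has at least $k$ zeros in its interior.*

*Proof.* Write $(w,\dot w)=R(\sin\theta,\cos\theta)$ with $R>0$ and $\theta$ smooth. By (1a),
$$\dot\theta=1-w^2\sin^2\theta+b\sin\theta\cos\theta\ge1-\tfrac19-\tfrac34>\tfrac18.$$
So $\theta$ passes through at least $k$ multiples of $\pi$. ∎

*Proof of Theorem 2.2.* Suppose that $Z(p)<\infty$ and that the orbit is not escaping. Then $p>0$, and the orbit is global by Lemma 2.4. By the symmetry $w\mapsto-w$, we may assume that $0<w\le1$ on some interval $[\rho_0,\infty)$. There $e^\tau U$ is non-increasing by (3a), so $w$ is eventually monotone. Hence $w$ has a limit $w_\infty\in[0,1]$ and $\dot w\in L^1$, and all the conclusions of Lemma 2.4 apply.

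Integrating (1a) gives
$$\dot w(\rho)+\int_{\rho_0}^\rho w(1-w^2)=\dot w(\rho_0)-\int_{\rho_0}^\rho b\dot w.$$
The right-hand side converges because $b$ is bounded, and the integral on the left is non-decreasing. So $\dot w$ has a limit in $[-\infty,\infty)$, which is $0$ because $w$ is bounded. The integral on the left therefore converges, which forces $w_\infty\in\{0,1\}$. By Lemma 2.5, $w_\infty=0$ would produce infinitely many zeros. Thus $w\to1$.

It follows that $T\to0$ and $E\to1$, and (6) gives $\dot\tau\to0$. Hence $N\to1$, so $r$ grows exponentially and $1/r$ is integrable. Equations (3b), (3c) and (6) give
$$\ddot\tau+\kappa\dot\tau=\frac{2\dot w^2+(1-w^2)^2}{r^2},\qquad 2\dot m=\frac Nr\Big(2\dot w^2+(1-w^2)^2-r_0^2E_0e^{-2\tau}\Big).$$
Both right-hand sides are $O(1/r)$, since $\tau\ge0$. So $m$ converges and $\int_0^\infty\kappa\dot\tau<\infty$. As $\dot\tau\ge0$ and $\kappa\to1$, the function $\tau$ converges as well. ∎

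## 3. Neighbourhood theorem

We now study how $Z$ changes with the parameter.

**Theorem 3.1** (Neighbourhood theorem).

1. *The function $Z$ is lower semicontinuous on $\mathscr P$.*
2. *If the $p$-orbit is escaping, then $Z(q)=Z(p)$ for all $q\in\mathscr P$ near $p$.*
3. *If the $p$-orbit is regular, then $Z(q)\le Z(p)+1$ for all $q\in\mathscr P$ near $p$.*

**Remark.** Part (3) holds because the friction is negative far out, so that one more passage through $w=0$ makes $F$ positive. This mechanism comes from [12, §3], where it is traced to Smoller and Wasserman. The monotonicity of the function $H$ below is a variant of an estimate in [12, §2]. Here we use it to keep the friction negative.

*Proof.* (1) Collapsing is an open condition, so assume that the $p$-orbit is not collapsing. If $p>0$, any finite number of its zeros persists by Remark 1.2.

If $p=0$, then $w\equiv0$, and Lemma 2.4 gives a $\rho_0$ such that $|b|<\frac32$ on $[\rho_0,\infty)$. Given $k$, the orbits with small $q>0$ satisfy $|b|<\frac32$ and $|w|<\frac13$ on $[\rho_0,\rho_0+8\pi k]$. By Lemma 2.5 they have $Z(q)\ge k$.

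(2) Choose $\rho_1$ with $|w(\rho_1)|>1$. Nearby orbits satisfy the same inequality and have the same number of zeros in $(0,\rho_1]$. By Lemma 2.3, none of these orbits collapses or has a later zero.

(3) Put
$$H=\frac{F+3}{r^2}=E-1+\frac3{r^2}.$$
Along the $p$-orbit, $(b,H,F,|w|)\to(-1,0,0,1)$. We can therefore choose $\rho_1$ beyond all zeros of $w$ such that
$$b<-\tfrac14,\qquad H<\tfrac12,\qquad F>-\tfrac1{16},\qquad |w|>\tfrac12\qquad\text{at }\rho_1.\tag{9}$$
For $q$ near $p$, the $q$-orbit also satisfies (9) and has $Z(p)$ zeros in $(0,\rho_1]$. We must show that it does not collapse and has at most one further zero.

By Lemma 2.3, this is clear if $|w(\rho_1)|>1$. Otherwise the points $\rho\ge\rho_1$ at which the $q$-orbit exists and $|w|\le1$ form an interval $J$ starting at $\rho_1$. On $J$ we have $T^2\le r^{-2}$, and with (5) we obtain
$$H\ge2U^2+2T^2,\qquad \dot H=-2N\Big(\frac3{r^2}-T^2\Big)-4\dot\tau U^2.$$

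We claim that $b<-\frac14$ on $J$. If not, consider the first point of $J$ at which $b=-\frac14$. Up to that point $N=\dot\tau-b>0$, so $H$ is non-increasing and stays below $\frac12$. At that point $\kappa=b+2N<2$, and (4) gives
$$\dot b\le H-1+\tfrac14\kappa<0.$$
This is impossible, as $b$ reaches $-\frac14$ from below. The claim follows. In particular $N>0$ on $J$, so the orbit is not collapsing by Lemma 2.3. Also $\dot F\ge\dot w^2$ on $J$ by (5).

Suppose that $w$ has a zero after $\rho_1$, and let $\rho_2\in J$ be the first one. Let $\rho'\in(\rho_1,\rho_2)$ be the last point before it at which $|w|=\frac12$. On $[\rho',\rho_2]$ we have
$$2\dot w^2=F+(1-w^2)^2>-\tfrac1{16}+\tfrac9{16}=\tfrac12,$$
that is, $|\dot w|>\frac12$. Therefore
$$F(\rho_2)>-\tfrac1{16}+\tfrac12\int_{\rho'}^{\rho_2}|\dot w|\ge-\tfrac1{16}+\tfrac14>0.$$
On the rest of $J$ we thus have $2\dot w^2\ge F>0$. So $w$ is strictly monotone there and has no further zero. ∎

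## 4. Scaling theorem

It remains to find, in each family, an orbit without positive zeros.

**Theorem 4.1** (Scaling theorem). *In the even family, $Z(1)=0$. In the odd family, $Z(p)=0$ for all sufficiently large $p$.*

*Proof.* The even $1$-orbit has $w\equiv1$, so it has no zeros and does not enter $\mathscr C$.

For the odd family, put $s=p\rho$ and $\varepsilon=p^{-2}$, and denote $\mathrm d/\mathrm ds$ by a prime. Equations (1a–1c) become
$$\begin{aligned}
w''+\Big(\tau'-\frac{r'}r\Big)w'&=-\varepsilon\,w(1-w^2),\\
\tau''+\tau'^2+\frac{r'\tau'}r-\frac{2w'^2}{r^2}&=\varepsilon\,\frac{(1-w^2)^2}{r^2},\\
\frac{r''}r+\frac{r'\tau'}r&=\varepsilon\Big(1-\frac{(1-w^2)^2}{r^2}\Big).
\end{aligned}$$
The initial values $w=\tau=\tau'=r'=0$, $w'=1$, $r=r_0$ do not depend on $\varepsilon$. For $\varepsilon=0$, the solution is given for all $s\geq0$ by
$$r=r_0,\qquad \tau=\frac{w^2}{r_0^2},\qquad s=\int_0^w e^{x^2/r_0^2}\,\mathrm dx.$$
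Indeed, these formulae give $w'=e^{-\tau}$, hence $w''=-\tau'w'$ and $\tau''=2w'^2/r_0^2-\tau'^2$.

This solution has $w'>0$ and reaches $w=2$ at some finite $s_1$. By continuous dependence on $\varepsilon$, the solutions with large $p$ exist on $[0,s_1]$, have $w'>0$ there, and satisfy $w(s_1)>1$. They escape before $w$ has a positive zero, so $Z(p)=0$ by Lemma 2.3. ∎

## 5. Construction of symmetric wormholes

We first construct one half of each wormhole. Theorem A then follows by reflection.

**Theorem 5.1.** *In each family and for each integer $k\ge0$, there is a $p_k>0$ whose orbit is regular and has $Z(p_k)=k$. This orbit has $E_0>0$.*

*Proof.* The set $\{p\in\mathscr P: Z(p)\le k\}$ is closed by Theorem 3.1 (1) and non-empty by Theorem 4.1. It does not contain $0$, so it has a least element $p_k>0$, and
$$Z(q)\ge k+1\qquad\text{for }0\le q<p_k.$$
By Theorem 3.1 (2), the $p_k$-orbit is not escaping. It is therefore regular by Theorem 2.2. Now Theorem 3.1 (3) gives $k+1\le Z(p_k)+1$, so $Z(p_k)=k$.

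Finally, (3c) and (6) give
$$\frac{\mathrm d}{\mathrm d\rho}(e^{-\tau}N)=e^{-\tau}\Big(\frac{E_0}{S^2}-2U^2\Big).$$
If $E_0\le0$, this would imply $N\le0$ for all $\rho\ge0$, contradicting $N\to1$. ∎

*Proof of Theorem A.* Take the $p_k$-orbit of the even family if $n=2k$, and that of the odd family if $n=2k+1$. Equations (1a–1c) are invariant under $\rho\mapsto-\rho$ and under $w\mapsto-w$. By uniqueness, the orbit extends to a smooth solution on $\mathbb R$ with $\tau$ and $r$ even and $w(-\rho)=(-1)^nw(\rho)$. By (6), it satisfies (1d) with $\pi_0=r_0\sqrt{E_0}>0$.

Since the orbit is regular, this solution is a symmetric wormhole and $|w|\to1$ at both ends. The potential $w$ has $k$ zeros on each open half-line and vanishes at the origin exactly in the odd case. So it has $n$ zeros in total.

Let $r_0<1$. By (1c),
$$\frac{\ddot r(0)}{r_0}=1-T(0)^2=\begin{cases}E_0>0 & \text{for even } n,\\ 1-r_0^{-2}<0 & \text{for odd } n.\end{cases}$$
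So the origin is a non-degenerate throat or belly, respectively. In the odd case, since $r\to\infty$, the radius attains its minimum at some $\rho_*>0$. Both $\rho_*$ and $-\rho_*$ are throats.

Let $r_0\ge1$. Then $T(0)<1$, unless $r_0=1$ and $n$ is odd. In that case $\ddot r(0)=0$, so $r=1+O(\rho^3)$ and $T=1-p_k^2\rho^2+O(\rho^3)$. In all cases, therefore, $0\le T<1$ for small $\rho>0$. By (3c),
$$SN=\int_0^\rho S(1-T^2),\tag{10}$$
so $N>0$ for small $\rho>0$. If $N$ had a first positive zero $\rho_*$, then we would have $r>1$, and hence $0\le T<1$, on $(0,\rho_*]$. This contradicts (10) at $\rho_*$. Thus $\dot r>0$ for all $\rho>0$, and by symmetry the origin is the only throat. ∎

**Remark.** Adding a constant $a$ to $\tau$ preserves (1a–1d) if $\pi_0$ is multiplied by $e^a$. One may use this freedom to arrange $\tau\to0$ at both ends, as in [12], or to prescribe any non-zero value of $\pi_0$.
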